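\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Denjoy minimal sets among complementary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Denjoy set is a Cantor set that is minimal for a $C^1$ diffeomorphism of the circle. We study the problem, going back to Herman and McDuff, of deciding which sequences are the gap lengths of a Denjoy set. The classical sufficient condition $a_n/a_{n+1}\to1$ was recently shown not to be necessary. We prove that no Borel criterion can take its place: the set of these sequences is complete analytic. This remains true when the rotation number is prescribed, and within a family of equivalent sequences, whose complementary sets have the same dimensions.
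\end{abstract}
\maketitle

\section{Introduction}

This paper concerns what the lengths of the gaps of a compact set reveal about the set. Let $a=\{a_n\}$ be positive, decreasing and summable, with sum $L$. Removing disjoint open intervals of lengths $a_1,a_2,\dots$ from $[0,L]$ leaves a \emph{complementary set} of $a$, and these sets form a class $\mathscr C_a$. One would like to tell from $a$ alone which kinds of sets occur in $\mathscr C_a$.

For questions of size this has been very successful. The box dimensions are constant on $\mathscr C_a$ (see \cite{Fal}). Besicovitch and Taylor \cite{BT} found the possible Hausdorff dimensions, and Hare, Mendivil and Zuberman \cite{HMZ} treated packing measure. Garc\'ia, Hare and Mendivil \cite{GHM} found the extreme Assouad and Lower Assouad dimensions and, under regularity assumptions, their full ranges. The answers are explicit in the tail sums of $a$. We refer to \cite{ACM} for a survey.

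Here we take up the same problem for a dynamical property. Denjoy \cite{Den} showed that a Cantor set can be the minimal set of a $C^1$ diffeomorphism of the circle. We call such a set a \emph{Denjoy set}, and the list of its gap lengths a \emph{Denjoy sequence}. Herman asked which Cantor sets are Denjoy sets, and McDuff \cite{McD} approached his question through the gaps. She proved that the ratios of consecutive distinct lengths are bounded and have $1$ as a limit point, which excludes the middle-third Cantor set. Further Cantor sets were excluded in \cite{Ker, BIP}, and the dimensions of Denjoy sets are studied in \cite{KS, Ed}.

McDuff asked whether the ratios must converge to $1$. By Denjoy's construction every sequence with $a_n/a_{n+1}\to1$ is a Denjoy sequence, so a positive answer would have characterized them. In 2026 Escayola \cite{Es} showed that the answer is negative; see also the examples of Kleptsyn and Navas \cite{KN}, which are affine on each gap. This leaves the problem of finding the correct criterion.

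Our main result is that \emph{the set of Denjoy sequences is complete analytic, and in particular is not Borel}. Hence no condition built from the terms of $a$ by countably many limits, sums, suprema and inequalities can characterize it. More precisely, we assign continuously to each graph $G$ on $\N$ a strictly decreasing sequence $a^G$. If $G$ has an infinite independent set, then $\mathscr C_{a^G}$ contains a Denjoy set for every irrational rotation number. Otherwise $a^G$ is not a Denjoy sequence. The sequences $a^G$ agree term by term up to a factor as close to $1$ as we wish, so the dimension theory of complementary sets does not distinguish between them. This is proved in Section \ref{complexity}.

The proof rests on a connection with the convolution arithmetic of measures. In Subsection \ref{necessary} we show that if the ratios of a Denjoy sequence do not tend to $1$, then the finite limiting distributions of the numbers $-\log a_n$ have a common convolution factor with unbounded support. In Subsection \ref{sufficient} we prove a converse for sequences made of separated blocks. In our examples the common factors correspond to the independent sets of $G$.

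Several of the tools are classical. The derivative is built as a limit of coboundaries, in the manner of Anosov and Katok \cite{AK}. The passage from a finite invariant measure to a coboundary is standard (see \cite{Sch}), as is the use of rationally independent atoms to control convolution factors (see \cite{LO}). Ruling out a dynamical classification by complete analyticity follows Foreman, Rudolph and Weiss \cite{FRW}. Section \ref{prelim} contains the terminology and two elementary lemmas.

\section{Preliminaries}\label{prelim}

\subsection{Definitions and Terminology}$\empty$

\textbf{Complementary sets.} We join the endpoints of $[0,L]$ and regard the members of $\mathscr C_a$ as subsets of a circle of length $L$. The \emph{gap sequence} of a Cantor set in a circle lists the lengths of the components of its complement, with multiplicity, in decreasing order. Two sequences are \emph{equivalent} if their termwise quotient is bounded above and away from zero. In that case their complementary sets correspond under bi-Lipschitz maps \cite[Proposition 1]{GHM}.

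\medskip
\textbf{Denjoy sets.} Let $f$ be an orientation preserving $C^1$ diffeomorphism of a circle of any length. A Cantor set $K$ is a \emph{Denjoy set for $f$} if $f(K)=K$ and every orbit in $K$ is dense in $K$. The rotation number of $f$ is then irrational, no gap is periodic, and $f$ has a unique invariant probability measure, whose support is $K$ (see \cite[Section 11.2]{KH}).

We write $\mathscr D$ for the set of gap sequences of Denjoy sets; here $K$ may have positive measure. For irrational $\alpha$, we write $\mathscr D_\alpha$ for the set of $a$ such that some member of $\mathscr C_a$ is a Denjoy set for a diffeomorphism with rotation number $\alpha$. Thus $\mathscr D_\alpha\subset\mathscr D\subset\R^\N$.

\medskip
\textbf{Profiles and factors.} A non-zero, finite, positive measure $\nu$ on $\R$ is a \emph{profile} of $a$ if there are $t_i\to\infty$ and $\kappa_i>0$ such that
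\[
\kappa_i\sum_n F(-\log a_n-t_i)\longrightarrow\int F\,d\nu\qquad\text{for all }F\in C_c(\R).
\]
Sequences whose quotient tends to $1$ have the same profiles. A probability measure $\theta$ is a \emph{factor} of $\nu$ if $\nu=\theta*\rho$ for some positive measure $\rho$. The total mass of a positive measure $\mu$ is denoted $\|\mu\|$.

\medskip
\textbf{Step functions.} A \emph{step function} on $\T=\R/\Z$ is constant on each arc of a finite partition into arcs $[x,y)$. Its \emph{law} is the image of Lebesgue measure. When $\alpha$ is fixed we put $\partial g(x)=g(x+\alpha)-g(x)$. A function on a countable set \emph{tends to zero} if, for each $\varepsilon>0$, its modulus exceeds $\varepsilon$ at only finitely many points.

\medskip
\textbf{Analytic sets.} A subset of a Polish space is \emph{analytic} if it is a Borel image of a Borel set in a Polish space. It is \emph{complete analytic} if, in addition, every analytic subset of $\N^\N$ is its preimage under a continuous map. Such a set is not Borel. The basic example is the set of trees on $\N$ with an infinite branch \cite[27.1]{Kec}.

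We give the space of graphs on $\N$ the product topology. The graphs with an infinite independent set form a complete analytic set. Indeed, enumerate the finite sequences of integers and, given a tree, join two of them unless both belong to the tree and one extends the other. This graph depends continuously on the tree, and it has an infinite independent set exactly when the tree has an infinite branch.

\subsection{Matching measures}

The \emph{hull} of a finitely supported positive measure is the smallest interval containing its support. Its \emph{mesh} is the largest distance between consecutive points of the support. If the masses are integers we call it a \emph{multiset}.

For two finitely supported positive measures of equal mass, let $W(\mu,\nu)$ be the least $\delta$ such that $\mu$ can be transported to $\nu$ with no mass moving more than $\delta$. The monotone transport is optimal, and for multisets it is the increasing bijection. Thus $W(\mu,\nu)\le\delta$ if and only if
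\[
\mu(-\infty,t]\le\nu(-\infty,t+\delta]\quad\text{and}\quad\mu[t,\infty)\le\nu[t-\delta,\infty)\qquad\text{for all }t.
\]
Clearly $W(\mu_1+\mu_2,\nu_1+\nu_2)\le\max_jW(\mu_j,\nu_j)$.

\begin{lemma}\label{matching}
Let $\mu=\mu'+\mu''$ and $\nu=\nu'+\nu''$ be sums of finitely supported positive measures, with $W(\mu',\nu')\le\delta$ and $\|\mu''\|=\|\nu''\|\le M$. Suppose that $\nu$ has mesh at most $\eta$, that each atom of $\nu$ has mass at least $M$, and that $\mu$ is supported in the hull of $\nu$. Then $W(\mu,\nu)\le\delta+\eta$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove $\mu(-\infty,t]\le\nu(-\infty,t+\delta+\eta]$. Let $[b,c]$ be the hull of $\nu$. The inequality is trivial if $t<b$ or $t+\delta\ge c$. Otherwise $(t+\delta,t+\delta+\eta]$ contains an atom of $\nu$, so
\[
\mu(-\infty,t]\le\nu(-\infty,t+\delta]+M\le\nu(-\infty,t+\delta+\eta].\qedhere
\]
\end{proof}

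\subsection{Denjoy's construction}

We need the classical construction in a form that allows a non-constant derivative on the Cantor set.

\begin{lemma}\label{denjoy}
Let $\alpha$ be irrational and let $D\subset\T$ be a non-empty countable set with $D+\alpha=D$. Let $\phi$ be a uniform limit of step functions whose discontinuities lie in $D$. Suppose that $u:D\to\R$ satisfies $\sum e^{-u(x)}<\infty$ and that $u(x+\alpha)-u(x)-\phi(x)$ tends to zero on $D$. Then the numbers $e^{-u(x)}$, in decreasing order, form a sequence in $\mathscr D_\alpha$.
\end{lemma}

\begin{proof}
Take a circle of length $L=\sum e^{-u(x)}$ and a continuous monotone map $p$ of degree one onto $\T$, such that $p^{-1}(x)$ is an interval $I_x$ of length $e^{-u(x)}$ for $x\in D$ and is a point otherwise. The complement $K$ of the interiors of the $I_x$ is a Cantor set of measure zero.

Define $F$ on $K$ by $F=e^{-\phi\circ p}$, except that $F=e^{-\phi(x-)}$ at the left endpoint of $I_x$. This function is continuous on $K$, since that is true for each approximating step function. Extend $F$ to each $I_x$ as a positive continuous function with integral $|I_{x+\alpha}|$. The required mean value is $e^{u(x)-u(x+\alpha)}$, and its differences from the two end values tend to zero on $D$. So we can arrange that the oscillation of $F$ on $I_x$ tends to zero. Then $F$ is positive and continuous on the circle, with integral $L$.

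Fix $x_0\in D$ and let $f$ be the diffeomorphism with $f'=F$ that takes the left endpoint of $I_{x_0}$ to that of $I_{x_0+\alpha}$. As $K$ has measure zero, $f(I_x)=I_{x+\alpha}$ for every $x\in D$. Thus $f(K)=K$ and $p\circ f=p+\alpha$, so the rotation number is $\alpha$. Each non-empty open subset of $K$ contains $K\cap p^{-1}(V)$ for some open arc $V$. Hence all orbits in $K$ are dense.
\end{proof}

If $a_n/a_{n+1}\to1$, take $\phi=0$ and assign $a_1,a_2,a_3,\dots$ to the points $0,\alpha,-\alpha,2\alpha,\dots$. This recovers the fact that $a\in\mathscr D_\alpha$.

\section{The gap sequences of Denjoy sets}

\subsection{A necessary condition}\label{necessary}

We first show that when the ratios do not converge, the profiles of a Denjoy sequence constrain one another.

\begin{theorem}\label{factor}
If $a\in\mathscr D$ and $a_n/a_{n+1}$ does not tend to $1$, then the profiles of $a$ have a common factor with unbounded support.
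\end{theorem}

\begin{proof}
Let $K$ be a Denjoy set for $f$ with gap sequence $a$. Let $m$ be the invariant probability measure and put $\phi=-\log f'$. For a gap $I$, write $z_I$ for its left endpoint and $u(I)=-\log|I|$. By the mean value theorem,
\begin{equation}\label{mvt}
u(fI)-u(I)-\phi(z_I)\to0\qquad\text{as }|I|\to0.
\end{equation}

Let $\nu$ be a profile, obtained from $t_i$ and $\kappa_i$. Along a subsequence the measures
\[
\mu_i=\kappa_i\sum_I\delta_{(z_I,\,u(I)-t_i)}
\]
converge vaguely on $K\times\R$ to a measure $\mu$. Since $K$ is compact, the second marginal of $\mu$ is $\nu$.

We claim that $\mu$ is invariant under $(z,t)\mapsto(fz,t+\phi(z))$. Let $F\in C_c(K\times\R)$. As $f$ permutes the gaps,
\[
\int\bigl(F(fz,t+\phi(z))-F(z,t)\bigr)\,d\mu_i=\kappa_i\sum_I\bigl(F(z_{fI},u(I)+\phi(z_I)-t_i)-F(z_{fI},u(fI)-t_i)\bigr).
\]
In a non-zero term $u(I)-t_i$ lies in a fixed bounded interval. So there are $O(1/\kappa_i)$ such terms, and they are uniformly $o(1)$ by \eqref{mvt}. This proves the claim.

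The first marginal of $\mu$ is therefore $\|\nu\|m$. The conditional probability measures $\mu_z$ on $\R$ satisfy $\mu_{fz}=\mu_z*\delta_{\phi(z)}$ for $m$-almost every $z$. Let $g(z)$ be the least median of $\mu_z$. Then
\begin{equation}\label{cob}
g\circ f-g=\phi\qquad m\text{-almost everywhere},
\end{equation}
and $\mu_z*\delta_{-g(z)}$ is an invariant function of $z$. By ergodicity it is almost everywhere constant. Hence $\theta=g_*m$ is a factor of $\nu$. Again by ergodicity, \eqref{cob} determines $g$ up to an additive constant, so $\theta$ is a factor of every profile.

Suppose that $\theta$ has bounded support. Then the Birkhoff sums of $\phi$ are uniformly bounded almost everywhere, and so everywhere on $K$ by continuity. The Gottschalk--Hedlund theorem \cite[Theorem 2.9.4]{KH} states that, over a minimal homeomorphism, a continuous function with bounded Birkhoff sums is a continuous coboundary. Thus $\phi=h\circ f-h$ on $K$ with $h$ continuous.

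Fix a gap $I$ and put $v_n=u(f^nI)-h(f^nz_I)$. By \eqref{mvt}, $v_{n+1}-v_n\to0$. Given $\varepsilon>0$, choose a non-empty open subset of $K$ on which $h$ varies by less than $\varepsilon$. By minimality the orbit of $z_I$ visits it at times $n_1<n_2<\cdots$ with bounded differences. The numbers $u(f^{n_j}I)$ tend to infinity, and consecutive ones eventually differ by less than $2\varepsilon$. Hence $\limsup a_n/a_{n+1}\le e^{2\varepsilon}$ for every $\varepsilon$, contrary to the hypothesis.
\end{proof}

\begin{corollary}
If $a$ has a profile with bounded support, then $a\in\mathscr D$ if and only if $a_n/a_{n+1}\to1$.
\end{corollary}

\begin{proof}
The factors of such a profile have bounded support. Apply Theorem \ref{factor} and the comment after Lemma \ref{denjoy}.
\end{proof}

\subsection{A sufficient condition}\label{sufficient}

Let $\sigma_1,\sigma_2,\dots$ be finitely supported probability measures, where $\sigma_k$ has hull $[0,\ell_k]$. Put
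\[
\nu_k=\sigma_1*\cdots*\sigma_k,\qquad H_k=\ell_1+\dots+\ell_k,\qquad \nu_0=\delta_0,\qquad H_0=0.
\]
We call $\{\sigma_k\}$ \emph{admissible} if, for all $k\ge1$, the mesh of $\sigma_k$ is at most $2^{-k-1}$ and $\ell_k\ge H_{k-1}+2$. Then $\nu_k$ has hull $[0,H_k]$. Its mesh is at most $2^{-k-1}$, because its support contains that of $\sigma_k$ and its translate by $H_{k-1}$.

\begin{theorem}\label{realization}
Let $\{\sigma_k\}$ be admissible, and let $B_1,B_2,\dots$ be multisets with hulls $[b_i,c_i]$, where $b_{i+1}=c_i+1$. Suppose that, for every $k$ and $M$, all but finitely many $B_i$ can be written as $\nu_k*\rho$, where $\rho$ is a multiset with mesh at most $1/M$, multiplicities at least $M$, and hull of length at least $M$.

Let $u_1\le u_2\le\cdots$ list the points of $\sum_iB_i$. If $a$ is decreasing and summable and $a_ne^{u_n}\to1$, then $a\in\mathscr D_\alpha$ for every irrational $\alpha$.
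\end{theorem}

We fix $\alpha$ and begin with two lemmas. Along an orbit, the negative logarithms of the gap lengths will be close to $g(x)+v$, where $g$ is a step function and $v$ varies slowly. The first lemma provides functions $g$ that have law $\nu_k$ and allow this sum to jump over the empty intervals between the blocks.

A \emph{$k$-crossing} for a step function $g$, in direction $+$ or $-$, consists of an arc $U$ and numbers
\[
-H_k=v_0\le v_1\le\dots\le v_R=1+2^{-k},\qquad v_{n+1}-v_n\le2^{1-k},
\]
such that
\[
g(x\pm n\alpha)+v_n\notin(0,1+2^{-k})\qquad\text{for all }x\in U\text{ and }0\le n\le R.
\]

\begin{lemma}\label{cocycle}
There are step functions $g_k$, $k\ge0$, such that $g_k$ has law $\nu_k$, $g_k$ has a $k$-crossing in each direction, and $\|\partial g_{k+1}-\partial g_k\|_\infty\le5\cdot2^{-k}$.
\end{lemma}

\begin{proof}
Start with $g_0=0$, $R=1$, $v_0=0$ and $v_1=2$. Suppose $g_k$ is given, with crossings on arcs $U_+$ and $U_-$. The numbers $R$ and $v_n$ depend on the direction, which we omit from the notation. Put
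\[
\delta=2^{1-k},\qquad\eta=2^{-k-2},\qquad w=1+2^{-k},
\]
and fix an integer $P\ge2^k(H_{k+1}+2)$.

\emph{Step 1.} We record the two crossings in a function of small support. Extend $v_n$ by setting $v_n=-H_k$ for $-P\le n\le0$ and $v_n=w$ for $R\le n\le R+P$. After that let it decrease, by steps of at most $\delta$, to $v_{R'}=-H_k$.

Choose points in the interiors of $U_+$ and $U_-$ that lie on different orbits. Let $V_\pm\subset U_\pm$ be half-open arcs starting at these points, so short that the arcs $V_\pm\pm n\alpha$, $-P\le n\le R'$, of both families are pairwise disjoint. Let $Z$ be their union. Define $h'=v_n+H_k$ on $V_\pm\pm n\alpha$ and $h'=0$ off $Z$. Since $h'$ vanishes on the first and last arc of each family, $|\partial h'|\le\delta$. Also $0\le h'\le H_k+2\le\ell_{k+1}$.

\emph{Step 2.} We add an almost independent function with law $\sigma_{k+1}$. Let $\psi$ be a step function with this law that runs through the atoms in increasing order on $[0,1/2)$ and in decreasing order on $[1/2,1)$. Its jumps are at most $\eta$. Take a positive integer $q$ with $q\alpha$ so near $0$ in $\T$ that $|\psi(qx+q\alpha)-\psi(qx)|\le\eta$ for all $x$; there are arbitrarily large such $q$. Put
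\[
d(x)=\min\{|n|:x+n\alpha\in Z\},\qquad h(x)=h'(x)+\min\{\psi(qx),\delta\,d(x)\}.
\]
Then $h$ is a step function with values in $[0,\ell_{k+1}]$, it equals $h'$ on $Z$, and $|\partial h|\le2\delta$. Moreover, $h(x)=\psi(qx)$ outside a set of measure at most $(2\ell_{k+1}/\delta+1)|Z|$.

\emph{Step 3.} We correct the law. As $q\to\infty$, the measure of $\{x:g_k(x)=y,\ \psi(qx)=y'\}$ tends to $\nu_k\{y\}\,\sigma_{k+1}\{y'\}$. So, by taking $q$ large and $V_\pm$ short, we make the law $\mu$ of $g_k+h$ as close as we wish to $\nu_{k+1}$ in total variation. As $\mu$ is supported in $[0,H_{k+1}]$, Lemma \ref{matching} with $\mu'=\nu'$ gives $W(\mu,\nu_{k+1})\le\eta$.

Subdividing the arcs on which $g_k+h$ is constant, we obtain a step function $g_{k+1}$ with law $\nu_{k+1}$ and $|g_{k+1}-g_k-h|\le\eta$. In particular,
\[
|\partial g_{k+1}-\partial g_k|\le2\delta+2\eta\le5\cdot2^{-k}.
\]

\emph{Step 4.} We find the new crossings. Let $x\in V_\pm$ and $-P\le n\le R+P$. At $x\pm n\alpha$ we have $g_k+h-H_k=g_k+v_n$. This number is at most $0$ for $n\le0$, avoids $(0,w)$ for $0\le n\le R$, and is at least $w$ for $n\ge R$. Put $w'=w-2\eta=1+2^{-k-1}$. In the same three ranges,
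\[
g_{k+1}(x\pm n\alpha)-H_k-\eta
\]
is at most $0$, avoids $(0,w')$, and is at least $w'$.

Let $v'_n$ increase linearly from $-H_{k+1}$ to $-H_k-\eta$ on $[-P,0]$, stay constant on $[0,R]$, and increase linearly to $w'$ on $[R,R+P]$. Its steps are at most $2^{-k}$ by the choice of $P$, and $g_{k+1}(x\pm n\alpha)+v'_n\notin(0,w')$ throughout. After reindexing, this is a $(k+1)$-crossing on the arc $V_\pm\mp P\alpha$.
\end{proof}

The second lemma will let us use exactly the right number of gaps from each block.

\begin{lemma}\label{times}
Let $0<\omega\le1$, and let $m$ and $r\ge2/\omega$ be positive integers. There is $N_0$ with the following property. For any arcs $V_1,\dots,V_r$ of length $\omega$, every integer $N\ge N_0$ is a sum $n_1+\dots+n_r$ of integers with $n_j\ge m$ and $n_j\alpha\in V_j$.
\end{lemma}

\begin{proof}
The sum of the closed middle halves of the $V_j$ is all of $\T$. So $N\alpha=z_1+\dots+z_r$, with $z_j$ in the middle half of $V_j$. There is $C$, depending only on $\alpha$, $\omega$ and $r$, such that for each $j\ge2$ some $n_j\in[m,m+C]$ has $n_j\alpha$ within $\omega/(4r)$ of $z_j$. Put $n_1=N-\sum_{j\ge2}n_j$. Then $n_1\alpha$ is at distance less than $\omega/4$ from $z_1$, and $n_1\ge m$ if $N\ge r(m+C)$.
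\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
Take $g_k$ from Lemma \ref{cocycle} and let $\phi=\lim\partial g_k$, so that $\|\phi-\partial g_k\|_\infty\le10\cdot2^{-k}$. By shrinking the arcs we may assume that the two $k$-crossings have arcs of the same length $\omega_k$, and that in each of them the numbers $g_k(x\pm n\alpha)$, $0\le n\le R$, do not depend on $x\in U$.

Choose $x_1,x_2,\dots$ on distinct orbits so that $D=\bigcup_j(x_j+\Z\alpha)$ contains the discontinuities of all the $g_k$. We will assign to each $x\in D$ a \emph{height} $y(x)\in\bigcup_i[b_i,c_i]$. Writing $A_i$ for the multiset of heights in $[b_i,c_i]$, we will have, for some $i_1$:
\begin{enumerate}[(a)]
\item $y(x+\alpha)-y(x)-\phi(x)$ tends to zero on $D$;
\item $\sum_{i\le i_1}\|A_i\|=\sum_{i\le i_1}\|B_i\|$;
\item $\|A_i\|=\|B_i\|$ for $i>i_1$, and $W(A_i,B_i)\to0$.
\end{enumerate}
This is enough. By (b) and (c) there is a bijection $n:D\to\N$ such that $y(x)-u_{n(x)}$ tends to zero. By (a), Lemma \ref{denjoy} then applies to $u(x)=-\log a_{n(x)}$.

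\emph{Rays and drifts.} Split the orbit of $x_j$ into the two \emph{rays}
\[
x_j+\alpha,\ x_j+2\alpha,\ \dots\qquad\text{and}\qquad x_j,\ x_j-\alpha,\ \dots,
\]
with directions $+$ and $-$. Choose increasing integers $r_k\ge1/\omega_k$. At \emph{stage} $k$ we work with the $2r_k$ rays belonging to $x_1,\dots,x_{r_k}$. We give successive points $x$ of a ray the heights $g_k(x)+v$, where the \emph{drift} $v$ changes by at most $2^{1-k}$ from one point to the next. For such consecutive points the quantity in (a) has modulus at most $12\cdot2^{-k}$.

A ray \emph{rests at $t$ for $n$ steps} if its next $n$ points have drift $t$. Orbit segments of the rotation equidistribute uniformly in the starting point. Hence, by Lemma \ref{matching}, there is $m_k$ such that the multiset $A$ of heights produced by any rest of $n\ge m_k$ steps satisfies
\begin{equation}\label{rest}
W(A,\ n\,\nu_k*\delta_t)\le2^{-k}.
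\end{equation}

Let $M_k\ge\max\{2^k,\ 3H_k+1,\ 2r_km_k\}$. Two further lower bounds on $M_k$, depending only on $k$, appear below. Choose $i_1<i_2<\cdots$ so that each $B_i$ with $i\ge i_k$ has the decomposition in the hypothesis for $k$ and $M=M_k$.

\emph{Passing through a block.} We treat the blocks $B_i$, $i\ge i_1$, in order. Let $i_k\le i<i_{k+1}$ and write $B_i=\nu_k*\rho$. The atoms of $\rho$ are
\[
b_i=t_1<t_2<\dots<t_p=c_i-H_k.
\]
Each of the $2r_k$ rays is continued by the following four steps.

\begin{enumerate}[1.]
\item A ray that has not yet been used skips this step. Any other ray has just completed step 4 for $B_{i-1}$, and its drift lies in $[b_i,b_i+1]$. If $i>i_k$, lower the drift to $b_i$. If $i=i_k$, first raise the drift to $b_i+H_k$, still at stage $k-1$. Then rewrite the height of the last point $x$ as $g_k(x)+v$, where $v\in[b_i,b_i+2H_k]$, and lower $v$ to $b_i$ at stage $k$. This takes a number of points bounded in terms of $k$. Their heights lie in $[b_i,b_i+3H_k]\subset[b_i,c_i]$.

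\item For each $l<p$, write $\rho\{t_l\}$ as a sum of $2r_k$ integers, each at least $m_k$, one for each ray. The ray rests at $t_1,\dots,t_{p-1}$ in turn, for these numbers of steps. This is permitted because $t_{l+1}-t_l\le2^{-k}$. Note that the two rays of a new orbit both begin with drift $b_i$.

\item The $j$th ray rests at $t_p$ for $n_j\ge m_k$ steps, ending at a point of the arc $U$ of the $k$-crossing in its direction. The numbers $n_j$ are chosen below.

\item The drift is now $c_i+v_0$. Give the next $R$ points the drifts $c_i+v_1,\dots,c_i+v_R$. By the definition of a crossing, their heights lie in
\[
[c_i-H_k,\ c_i]\ \cup\ [b_{i+1},\ b_{i+1}+H_k+1]\ \subset\ [b_i,c_i]\cup[b_{i+1},c_{i+1}].
\]
The final drift is $b_{i+1}+2^{-k}$.
\end{enumerate}

\emph{Counting.} Let $E$ be the number of heights in $[b_i,c_i]$ produced by steps 1 and 4 for $B_i$ and by step 4 for $B_{i-1}$. It is bounded by a constant $E_k$ depending only on $k$. It does not depend on the $n_j$, because the values of $g_k$ along a crossing are the same for all starting points in $U$.

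The requirement that a ray ends step 3 in $U$ says that $n_j\alpha$ lies in a given arc of length $\omega_k$. We have $2r_k\ge2/\omega_k$ and $\rho\{t_p\}\ge M_k$. So, if $M_k$ is large enough, Lemma \ref{times} lets us choose the $n_j$ with
\[
\sum_jn_j=\rho\{t_p\}-E.
\]
Then $\|A_i\|=\|\rho\|=\|B_i\|$. For the first block, $i=i_1$, we instead increase $\sum_jn_j$ by $\sum_{i<i_1}\|B_i\|$. This gives (b).

Now let $i>i_1$. By \eqref{rest}, the heights from steps 2 and 3 are within $W$-distance $2^{-k}$ of
\[
\nu_k*(\rho-E\delta_{t_p})=B_i-E\,\nu_k*\delta_{t_p}.
\]
The support of $B_i$ contains that of $\rho$ and its translate by $H_k$, so $B_i$ has mesh at most $1/M_k$. Its multiplicities are at least $M_k$ times the smallest atom of $\nu_k$, which exceeds $E_k$ if $M_k$ is large enough. Lemma \ref{matching} gives $W(A_i,B_i)\le2^{1-k}$, proving (c).

Finally, every ray is eventually used and advances at each later block, so every point of $D$ receives a height. Each stage involves only finitely many points, and (a) follows.
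\end{proof}

\section{The complexity of the set of Denjoy sequences}\label{complexity}

We now combine the two conditions. The parameter $s$ below is the box dimension of the complementary sets.

\begin{theorem}\label{main}
Let $0<s\le1$ and $0<\varepsilon\le1$. There is a continuous map $G\mapsto a^G$, from the graphs on $\N$ to the positive, strictly decreasing, summable sequences, with the following properties.
\begin{enumerate}[(i)]
\item $a^G_n=n^{-1/s+o(1)}$, and $|\log a_n^G-\log a_n^{G'}|\le\varepsilon$ for all $G$, $G'$ and $n$.
\item If $G$ has an infinite independent set, then $a^G\in\mathscr D_\alpha$ for every irrational $\alpha$.
\item If $G$ has no infinite independent set, then $a^G\notin\mathscr D$.
\end{enumerate}
\end{theorem}

We begin with a measure whose factors can be listed. Choose pairwise disjoint, non-empty finite sets $X_j\subset(0,\infty)$, $j\ge1$, whose union is linearly independent over $\mathbb Q$. We require that $\{0\}\cup X_j$ has mesh at most $\varepsilon2^{-j-1}$ and that
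\[
\lambda_j:=\max X_j\ge\lambda_1+\dots+\lambda_{j-1}+2.
\]
Let $\pi_j$ be the probability measure with mass $1-3^{-j}$ at $0$ and the rest divided equally among the points of $X_j$. Every subsequence of $\{\pi_j\}$ is admissible.

For $J\subset\N$, let $\Pi_J$ be the convolution of the $\pi_j$ with $j\in J$, and put $\Pi=\Pi_\N$. By the Borel--Cantelli lemma, $\Pi$ is carried by the set $S$ of finite sums $\sum x_j$ with $x_j\in\{0\}\cup X_j$. The \emph{digits} $x_j$ of such a sum are unique. The measures $\Pi_{\{1,\dots,n\}}$ converge to $\Pi$ in total variation. Also $|\widehat\pi_j|\ge1-2\cdot3^{-j}$, so the Fourier transform of $\Pi_J$ has no zeros.

\begin{lemma}\label{digits}
Every factor of $\Pi$ is a translate of some $\Pi_J$.
\end{lemma}

\begin{proof}
Let $\Pi=\theta*\rho$. Since the support of $\Pi$ has minimum $0$, we can translate $\theta$ and $\rho$ in opposite directions so that both their supports have minimum $0$. Then $\theta\{0\}\rho\{0\}=\Pi\{0\}>0$. Hence $\theta$ and $\rho$ are dominated by multiples of $\Pi$, and are carried by $S$.

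If $x$ is an atom of $\theta$ and $y$ is an atom of $\rho$, then $x+y\in S$. By linear independence, there is no $j$ for which both have a non-zero $j$th digit. Let $J$ be the set of $j$ for which some atom of $\theta$ has a non-zero $j$th digit. The atoms of $\theta$ have zero digits off $J$, and those of $\rho$ have zero digits on $J$. So $\theta$ is the image of $\Pi$ under the map that keeps only the digits in $J$, which is $\Pi_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The edges.} For a pair $\xi=\{i,j\}$ with $i<j$, put
\[
S_\xi=\sum_{x\in X_i\cup X_j}(\delta_x+\delta_{-x}).
\]
For $l\in\xi$, the measure $\pi_l*S_\xi$ charges every point of $\{0\}\cup X_l$. So there is a rational $\gamma_\xi>0$ with
\begin{equation}\label{dominate}
\pi_l*S_\xi\ge\gamma_\xi\,\pi_l\qquad\text{for both }l\in\xi.
\end{equation}
Let $z_\xi=\min X_i$, so that $z_\xi\le\varepsilon$. Define
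\[
Q^G_\xi=\begin{cases}S_\xi+\gamma_\xi(\delta_{z_\xi}-\delta_0)&\text{if $\xi$ is an edge of $G$},\\ S_\xi&\text{otherwise},\end{cases}
\]
and also $Q^G_\emptyset=\delta_0$. For an edge $\xi$, the signed measure $Q_\xi^G$ has mass $-\gamma_\xi$ at $0$, but $\pi_l*Q^G_\xi\ge0$ for both $l\in\xi$.

\emph{The model blocks.} Fix a sequence $\xi(1),\xi(2),\dots$ in which $\emptyset$ and every pair occur infinitely often, with $\xi(n)\subset\{1,\dots,n\}$. Choose integers $Y_n\ge n+\lambda_n$ and let $\Gamma_n$ be counting measure on $n^{-1}\Z\cap[-Y_n,Y_n]$. For $J\subset\{1,\dots,n\}$, set
\[
\beta^G_{n,J}=N_n\,\Pi_J*\bigl(\Gamma_n+n\|\Gamma_n\|\,Q^G_{\xi(n)}\bigr).
\]
All the masses involved are rational. We choose the positive integer $N_n$, independently of $G$ and $J$, so that the masses of $\beta^G_{n,J}$ are integer multiples of $n$.

Suppose that $J$ meets $\xi(n)$ or that $\xi(n)$ is not an edge. Then $\Pi_J*Q^G_{\xi(n)}\ge0$. The support of $\beta^G_{n,J}$ therefore contains that of $\Gamma_n$ and its translate by $\lambda_J:=\sum_{j\in J}\lambda_j\le2Y_n$. It follows that
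\begin{equation}\label{good}
\beta^G_{n,J}\ \text{is a multiset with hull }[-Y_n,Y_n+\lambda_J],\ \text{mesh}\le1/n,\ \text{and multiplicities}\ge n.
\end{equation}
In particular, \eqref{good} holds for $\beta^G_n:=\beta^G_{n,\{1,\dots,n\}}$. The hull and the mass of $\beta_n^G$ do not depend on $G$.

\emph{The sequence.} Starting at a large number $b_1$, lay down translates of the model blocks from left to right, leaving distance $1$ between consecutive hulls. Use finitely many copies of $\beta^G_1$, then finitely many of $\beta^G_2$, and so on, with at least one of each. Let $[b_i,c_i]$ be the hull of the $i$th copy. By taking $b_1$ and the numbers of copies large enough, independently of $G$, we ensure that this copy has mass at most $b_i$ and that $b_{i+1}-b_i\le\sqrt{b_i}$.

Let $B_i$ be the $i$th copy multiplied by $\lceil e^{sb_i}b_i^{-3}\rceil$. Let $u_1\le u_2\le\cdots$ list the points of $\sum_iB_i$, and define
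\[
a^G_n=(1+1/n)\,e^{-u_n}.
\]
This sequence is strictly decreasing. It is summable because $b_i\ge i$ and
\[
\sum_ne^{-u_n}\le\sum_i\bigl(b_i^{-2}+b_ie^{-b_i}\bigr).
\]
Each block depends on at most one pair of vertices, and its position and mass do not depend on $G$. So $G\mapsto a^G$ is continuous.

\emph{Proof of} (i). We have $\|B_i\|=e^{(s+o(1))b_i}$ and $b_{i+1}/b_i\to1$. Hence $\#\{n:u_n\le t\}=e^{(s+o(1))t}$, which gives the first assertion. By \eqref{dominate}, making $\xi(n)$ an edge alters $\beta_n^G$ by moving part of its mass a distance $z_{\xi(n)}\le\varepsilon$. So corresponding blocks for two graphs are within $W$-distance $\varepsilon$, which gives the second.

\emph{Proof of} (ii). Let $\{j_1<j_2<\cdots\}$ be independent in $G$ and put $\sigma_k=\pi_{j_k}$. For $n\ge j_k$ we have
\[
\beta^G_n=\nu_k*\beta^G_{n,J},\qquad\text{where }J=\{1,\dots,n\}\setminus\{j_1,\dots,j_k\}.
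\]
If $\xi(n)$ is an edge, then $J$ meets it, by independence. So \eqref{good} holds for $\beta^G_{n,J}$, and Theorem \ref{realization} applies.

\emph{Proof of} (iii). Fix $\xi$, either a pair or $\emptyset$, and let $n\to\infty$ through the values with $\xi(n)=\xi$. Take a block that comes from $\beta_n^G$ and translate it back to the position of $\beta_n^G$. After multiplication by a constant it equals
\[
\Pi_{\{1,\dots,n\}}*\Bigl(\frac{\Gamma_n}{n\|\Gamma_n\|}+Q^G_\xi\Bigr),
\]
which tends to $\Pi*Q_\xi^G$ in total variation. After the same translation, all the other blocks lie outside $[-Y_n,Y_n]$. Hence $\Pi*Q^G_\xi$ is a profile of $a^G$.

Suppose that $a^G\in\mathscr D$. The spaces between the blocks give $a^G_n/a^G_{n+1}\ge e$ infinitely often. By Theorem \ref{factor}, the measures $\Pi*Q_\xi^G$ have a common factor with unbounded support. Taking $\xi=\emptyset$ and applying Lemma \ref{digits}, we may assume that this factor is $\Pi_J$, with $J$ infinite.

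We claim that $J$ is independent. If it contained an edge $\xi=\{i,j\}$, write $\Pi*Q^G_\xi=\Pi_J*\rho$ with $\rho\ge0$. As $\widehat\Pi_J$ has no zeros,
\[
\rho=\Pi_{\N\setminus J}*Q^G_\xi.
\]
The atoms of $\Pi_{\N\setminus J}$ lie in the rational span of the $X_l$ with $l\notin J$, while $Q^G_\xi$ is supported on $\{0\}\cup\pm(X_i\cup X_j)$. By linear independence,
\[
\rho\{0\}=-\gamma_\xi\,\Pi_{\N\setminus J}\{0\}<0,
\]
a contradiction. Thus $G$ has an infinite independent set.
\end{proof}

We can now deduce the result announced in the introduction.

\begin{corollary}\label{complete}
The sets $\mathscr D$, $\bigcup_\alpha\mathscr D_\alpha$, and $\mathscr D_\alpha$ for each irrational $\alpha$, are complete analytic. Moreover, no Borel set $\mathscr B$ satisfies $\mathscr D_\alpha\subset\mathscr B\subset\mathscr D$ for any irrational $\alpha$.
\end{corollary}

\begin{proof}
Consider the pairs $(f,K)$, where $f$ is an orientation preserving $C^1$ diffeomorphism of $\T$ and $K\subset\T$ is compact. They form a Polish space. The conditions that $K$ is a Cantor set and that $f(K)=K$ are Borel. So is minimality: for each open arc $U$ with rational endpoints that meets $K$, finitely many iterates of $U$ cover $K$. The rotation number of $f$, the measure of $K$ and the gap sequence of $K$ are Borel functions of the pair. Allowing for a rescaling of the circle, we see that each of the three sets is a Borel image of a Borel set, hence analytic.

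By Theorem \ref{main}, any set between $\mathscr D_\alpha$ and $\mathscr D$ has the same preimage under $G\mapsto a^G$, namely the set of graphs with an infinite independent set. That set is complete analytic, and both assertions follow.
\end{proof}

\begin{remark}
The sequences $a^G$ are all equivalent. The classes $\mathscr C_{a^G}$ therefore have the same attainable Hausdorff, packing, Assouad and Lower Assouad dimensions. Each $a^G$ also satisfies McDuff's conditions, since the limit points of its consecutive ratios are exactly $1$ and $e$. As the terms are distinct, the corollary still holds if multiplicities are ignored. The sum of $a^G$ depends continuously on $G$, so it also holds for sequences normalized to have sum $1$.
\end{remark}

\begin{remark}
Several questions are not settled here. Corollary \ref{complete} concerns gap sequences, and we do not know whether the Denjoy sets themselves form a Borel family of compact sets. Our diffeomorphisms have infinitely many orbits of gaps, and we claim no regularity for them beyond $C^1$. Finally, a doubling sequence, meaning one with $a_n\le Ca_{2n}$, has no profiles, so Theorem \ref{factor} says nothing about it. It would be interesting to know whether there is an explicit criterion in that case.
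\end{remark}

\end{document}
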